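# How Many Breakpoints Does the LASSO Path Have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LASSO solution is piecewise linear in its tuning parameter. The number $K$ of breakpoints can be exponential in the number $p$ of predictors, yet it has long been observed to be roughly linear. We determine $K$ for Gaussian designs with $n/p\to\delta$. For $\delta\neq1$, the ratio $K/p$ converges to a finite constant, given by an explicit integral along the solution of the state evolution equations. For $\delta=1$ the linear rule is false: $K/p\to\infty$, although $\mathbb EK=O(p\log p)$. We also prove a finite-sample bound for Gaussian perturbations of arbitrary designs that is linear in $\min(n,p)$ up to logarithms.

## 1. Introduction

### 1.1 Motivation and problem statement

Consider the linear model $y=X\beta+w$ with $X\in\mathbb R^{n\times p}$, and the LASSO
$$\hat\beta(\lambda)=\arg\min_b\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_1,\qquad\lambda>0 .$$
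The map $\lambda\mapsto\hat\beta(\lambda)$ is piecewise linear. At each breakpoint a variable enters or leaves the model, and the homotopy (LARS-LASSO) algorithm [OPT00, EHJT04] takes one step. The number $K$ of breakpoints therefore measures both the cost of computing the path and the instability of the selected model.

Practice suggests that $K$ is a small multiple of $\min(n,p)$ [RZ07, DT08]. The worst case is exponential [MY12]. We address the following questions:

> *Is the number of breakpoints linear for a typical design? If so, what is the constant? How often does the LASSO discard a variable it has already selected?*

### 1.2 Our Contribution

Wang, Weng and Maleki [WWM20] compare variable selection methods by reducing each one to a scalar problem. The debiased estimate of $\beta_j$ behaves like $\beta_j+\tau Z$, and the LASSO selects $j$ when this exceeds $\alpha\tau$ in absolute value. Two numbers $(\alpha,\tau)$ then determine the selection errors at a fixed $\lambda$.

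We let $\lambda$ move. A breakpoint is a moment at which one of these statistics crosses its threshold, so counting breakpoints becomes a level-crossing problem. This requires the speed of the Gaussian noise as a function of $\lambda$, which state evolution does not give. An identity for the dual path expresses that speed through $\alpha(\lambda)$ alone. We obtain three results.

1. The exact limit of $K/p$ for $\delta\ne1$ (Theorem 3.1). A positive fraction of the steps are deletions (Corollary 3.1).
2. Superlinear growth for $\delta=1$ (Theorem 3.2).
3. A bound for all $n$ and $p$, every response, and Gaussian perturbations of every design (Theorem 3.3).

### 1.3 Related Work

Mairal and Yu [MY12] constructed paths with $(3^p+1)/2$ segments. Donoho and Tsaig [DT08] studied very sparse noiseless problems, in which the homotopy stops after as many steps as there are nonzero coefficients. Su [Su18] proved that for Gaussian designs no deletion occurs among the first $c\sqrt{n/\log p}$ selections, with high probability.

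The closest result on the whole path is due to Li and Singer [LS18]. They proved a polynomial bound in the smoothed model of [ST04], of degree six in $p$ and in the inverse size of the perturbation. We know of no earlier near-linear bound, and no exact limit, in the proportional regime.

The asymptotics at fixed $\lambda$ come from [BM12, BBSC13, MM21]. They yield the error trade-offs of [SBC17, WWM20], which record only the net change of the model along the path.

Several of our tools are borrowed. The projection form of the dual and the Stein identity for the model size are in [TT12]. Leave-one-column-out arguments for the LASSO appear in [JM18]. Bounding a number of pivots by the length of a curve is an idea from the analysis of the simplex method [KS06].

## 2. Our Asymptotic Framework and Some Preliminaries

**Definition 2.1.** A *converging sequence* of linear models satisfies:

- (a) $n/p\to\delta\in(0,\infty)$.
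- (b) $\beta$ is deterministic with uniformly bounded entries, and its empirical distribution converges weakly to the law of a random variable $B$.
- (c) $w\sim N(0,\sigma_p^2I)$ with $\sigma_p\to\sigma>0$.
- (d) $X$ has i.i.d. $N(0,1/n)$ entries and is independent of $w$.

Throughout, $Z$ is a standard normal variable independent of $B$, with density $\phi$ and distribution function $\Phi$. Let $\eta(x;c)=\operatorname{sgn}(x)(|x|-c)_+$, and let $S$ be the support of $\hat\beta$. We use the following known result [BM12, BBSC13, MM21]; see also [WWM20, Sections 2 and 5.2].

**Proposition 2.1.** For every $\lambda>0$ the equations
$$\tau^2=\sigma^2+\frac1\delta\mathbb E\big[\eta(B+\tau Z;\alpha\tau)-B\big]^2,\qquad \lambda=\alpha\tau\Big(1-\frac1\delta\mathbb P(|B+\tau Z|>\alpha\tau)\Big)\tag{2.1}$$
have a unique positive solution $(\alpha,\tau)$. Along a converging sequence, in probability,
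$$\frac{\|\hat\beta-\beta\|^2}{n}\to\tau^2-\sigma^2,\qquad \frac{|S|}{n}\to1-\frac{\lambda}{\alpha\tau},\qquad \frac{\|y-X\hat\beta\|^2}{n}\to\frac{\lambda^2}{\alpha^2}.$$

## 3. Our Main Contribution

### 3.1 How many breakpoints are there?

The functions $\alpha(\lambda)$ and $\tau(\lambda)$ are locally Lipschitz, and $\rho_*=\lambda\alpha'/\alpha$ lies in $[0,1]$ almost everywhere (Lemma D.1). Define
$$k(\lambda)=\sum_{\pm}\mathbb E\left[\phi\Big(\alpha\pm\frac B\tau\Big)\left|\frac{d}{d\lambda}\Big(\alpha\pm\frac B\tau\Big)+\frac{\sqrt{\rho_*(1-\rho_*)}}{\lambda}\,Z\right|\right].\tag{3.1}$$
Let $K(\lambda_1,\lambda_2)$ count the breakpoints in $(\lambda_1,\lambda_2)$, so that $K=K(0,\infty)$.

**Theorem 3.1.** Consider a converging sequence and $0\le\lambda_1<\lambda_2\le\infty$. If $\delta\ne1$ or $\lambda_1>0$, then
$$\frac{K(\lambda_1,\lambda_2)}p\longrightarrow\int_{\lambda_1}^{\lambda_2}k(\lambda)\,d\lambda<\infty\qquad\text{in }L^1 .$$
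In particular, for $\delta\neq1$ we have $K/p\to\kappa:=\int_0^\infty k(\lambda)\,d\lambda$.

The proof is in Appendix D. The first term inside the absolute value in (3.1) is the motion of the standardized threshold. The second is the motion of the noise, which also pushes selected variables back out.

**Corollary 3.1.** If $\delta\ne1$, the number of deletions along the path, divided by $p$, converges in $L^1$ to $\frac12(\kappa-\min(1,\delta))$. This limit is strictly positive.

### 3.2 Square designs

**Theorem 3.2.** If $\delta=1$, then $\lambda k(\lambda)\to 2\sqrt2/(3\pi)$ as $\lambda\to0$. Consequently $K/p\to\infty$ in probability. Moreover, $\mathbb EK=O(p\log p)$.

This theorem and Corollary 3.1 are proved in Appendix E. Together with Theorem 3.1, it shows that the path has linear complexity exactly when $\delta\ne1$.

### 3.3 Arbitrary dimensions and perturbed designs

**Theorem 3.3.** Fix $y\ne0$ and $\bar X\in\mathbb R^{n\times p}$, with columns $\bar x_j$. Let $X=\bar X+\varsigma G$, where $G$ has i.i.d. standard normal entries. Put $r=\min(n,p)$ and $a=\max_j\|\bar x_j\|/\varsigma$. For an absolute constant $C$,
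$$\mathbb EK\le C\,(1+a)\,r\,\sqrt{\log(ep/r)}\;\log\big(2np(1+a)\big).$$

The proof is in Appendix C. The bound is linear in the inverse size of the perturbation and holds also when $p\gg n$. For $\bar X=0$ it cannot be improved to $Cr$, by Theorem 3.2 with $\beta=0$.

## 4. Discussion

### 4.1 The rate at $\delta=1$

We have not determined the growth of $K$ for square designs. When $n=p$, state evolution predicts that $O(1)$ variables remain inactive at $\lambda\asymp p^{-3/2}$. Integrating $k$ down to that point suggests $K\sim(\sqrt2/\pi)\,p\log p$. This is a conjecture.

### 4.2 Other models

Our proof of Theorem 3.1 uses $\sigma>0$ to keep each column random after conditioning on $y$ and the other columns. The exact limit for noiseless data, and for correlated or non-Gaussian designs, remains open.

## 5. Conclusion

The pair $(\alpha,\tau)$ that describes the LASSO's selections at one value of $\lambda$ also determines how often they change. For Gaussian designs this gives the exact linear complexity of the path, and shows that linearity fails at $\delta=1$.

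---

# Supplementary material

## A. Organization

Appendix B reduces the count to level crossings. Appendix C proves Theorem 3.3. Appendix D proves Theorem 3.1. Appendix E proves Theorem 3.2 and Corollary 3.1.

From now on the path is parametrized by $t=1/\lambda$. Primes denote derivatives in $t$, and $K(I)$ counts the breakpoints with $t\in I$.

## B. Preliminaries

### B.1 Some notations and known facts

We write $x_j$ for the columns of $X$, $P_S$ for the projection onto the span of $X_S$, and $s(X)$ for the $\min(n,p)$-th singular value of $X$. The dual path is
$$\theta(t)=t\big(y-X\hat\beta(1/t)\big).$$

**(F1)** [Tib13, TT12] If $X$ has a density, then almost surely the LASSO solution is unique for all $(y,\lambda)$, the columns of $X_S$ are independent, and the path has finitely many affine pieces. The vector $\theta(t)$ is the projection of $ty$ onto $\mathcal P=\{\theta:\|X^T\theta\|_\infty\le1\}$. Its Jacobian in $y$ is $tP_S^\perp$ almost everywhere. By Stein's lemma, if $y=\bar y+\epsilon g$ with $g$ standard normal, then
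$$\mathbb E[\langle g,\theta\rangle\mid X]=\epsilon t\,\mathbb E[n-|S|\mid X].\tag{B.1}$$

**(F2)** [HMT11, Prop. 10.4] If $G$ is an $N\times q$ standard Gaussian matrix, $N-q\ge4$ and $x\ge1$, then
$$\mathbb P\Big(s(G)^{-1}\ge \frac{e\sqrt N\,x}{N-q+1}\Big)\le x^{-(N-q+1)}.$$
This has two consequences for converging sequences.

- If $\delta\ne1$, then $\mathbb Es(X)^{-2}\le C$, and $s(X)\ge c$ with probability $1-e^{-cn}$.
- For each $c>0$, a union bound gives $c'>0$ such that, with probability tending to one, $s(X_S)\ge c'$ for all $S$ with $|S|\le(1-c)n$.

**(F3)** [Kas77, GG84] If $\delta<1$, then with probability $1-e^{-cn}$ every $u\in\ker X$ satisfies $\|u\|\le C\|u\|_1/\sqrt p$.

**(F4)** (Gordon's inequality [Gor88, TOH15].) Let $G,g,\zeta$ be independent and standard Gaussian, let $\psi$ be continuous, and let $a,b$ range over compact sets. Then
$$\mathbb P\big(\min_a\max_b\,[a^TGb+\psi(a,b)]<x\big)\le2\,\mathbb P\big(\min_a\max_b\,[\|a\|g^Tb+\|b\|\zeta^Ta+\psi(a,b)]\le x\big).$$

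**(F5)** (Rice's formula [AW09].) A Gaussian process $\xi$ with $C^1$ paths and positive variance has on average $\int p_{\xi(t)}(0)\,\mathbb E[|\xi'(t)|\mid\xi(t)=0]\,dt$ zeros, where $p_{\xi(t)}$ is the density of $\xi(t)$.

### B.2 The dual path

On each affine piece, the optimality conditions give the orthogonal decomposition
$$\theta=tP_S^\perp y+X_S(X_S^TX_S)^{-1}\operatorname{sgn}(\hat\beta_S).\tag{B.2}$$
Since $0$ is interior to $\mathcal P$, we have $\theta\neq0$ for $t>0$. Put $e=\theta/\|\theta\|$ and $\rho=\|P_S^\perp\theta\|^2/\|\theta\|^2\in[0,1]$. From (B.2), $\theta'=P_S^\perp y$ and $\langle\theta,\theta'\rangle=t\|\theta'\|^2$. Therefore
$$\|\theta'\|\le\|y\|,\qquad t\,(\log\|\theta\|)'=\rho,\qquad \|e'\|=\frac{\sqrt{\rho(1-\rho)}}{t}.\tag{B.3}$$
So the growth of $\|\theta\|$ determines the angular speed of $\theta$. We write $L(I)=\int_I\|e'\|\,dt$.

### B.3 Breakpoints as level crossings

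Let $\theta^{(j)}$ be the dual path for the same $y$ with column $j$ removed, and let $e_j$ and $L_j$ be its direction and angular length. Define $\theta^{(jl)}$ likewise, with two columns removed. Put
$$c_j(t)=\langle x_j,\theta^{(j)}(t)\rangle,\qquad N_j(I)=\#\{t\in I:|c_j(t)|=1\}.$$

In both of our models, the law of $x_j$ given $\mathcal F_j=\sigma(y,X_{-j})$ is $N(m_j,\varsigma_j^2I)$. In Theorem 3.3, $m_j=\bar x_j$ and $\varsigma_j=\varsigma$. In the linear model, with $w_j=w+\beta_jx_j=y-X_{-j}\beta_{-j}$,
$$m_j=\frac{\beta_jw_j}{n\sigma_p^2+\beta_j^2},\qquad\varsigma_j^2=\frac{\sigma_p^2}{n\sigma_p^2+\beta_j^2}.\tag{B.4}$$
Put $\mu_j=\|m_j\|/\varsigma_j$. In the linear model, all moments of $\mu_j$ and of $\varsigma_j\|y\|$ are bounded uniformly in $j$ and $p$.

**Lemma B.1.** Almost surely, $j\in S(t)$ if and only if $|c_j(t)|>1$, and otherwise $\theta(t)=\theta^{(j)}(t)$. Moreover $K(I)=\sum_jN_j(I)$.

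*Proof.* The reduced solution, padded with a zero, satisfies the optimality conditions of the full problem exactly when $|c_j|\le1$. Uniqueness gives the first claim. If no $|c_j(t)|$ equals one, the signed support is constant near $t$, so $t$ is not a breakpoint.

For the converse, condition on $\mathcal F_j$. Almost surely $|c_j|\ne1$ at the finitely many breakpoints of $\theta^{(j)}$, and $c_j$ is not identically $\pm1$ on any piece. Hence the status of $j$ changes whenever $|c_j|=1$, and such a time is a breakpoint.

It remains to exclude ties. If $|c_j(t)|=|c_l(t)|=1$, then $\theta(t)=\theta^{(jl)}(t)$. Thus $t$ belongs to the finite $\mathcal F_j$-measurable set on which $|\langle x_l,\theta^{(jl)}\rangle|=1$. On this set $|\langle x_j,\theta^{(jl)}\rangle|\ne1$ almost surely. ∎

Now let $x=m+\varsigma g$ with $g$ standard normal, and let $\theta$ be any nonvanishing piecewise linear curve with direction $e$. Put
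$$A=\frac1{\varsigma\|\theta\|},\qquad M=\frac{\langle m,e\rangle}{\varsigma},\qquad u_\pm=A\mp M.$$
Then $\langle x,\theta\rangle=\pm1$ exactly when $\pm\langle g,e\rangle=u_\pm$. Since $e\perp e'$, the variables $\langle g,e\rangle$ and $\langle g,e'\rangle$ are independent. By (F5), the expected number of crossings in $I$ is $\int_I\iota\,dt$, where
$$\iota=\sum_\pm\phi(u_\pm)\,\mathbb E_Z\big|u_\pm'+\|e'\|Z\big|.\tag{B.5}$$
We write $\iota_j$ and $u_{j,\pm}$ for these quantities computed from $(m_j,\varsigma_j,\theta^{(j)})$. Thus $\mathbb E[N_j(I)\mid\mathcal F_j]=\int_I\iota_j\,dt$.

**Lemma B.2.** We have $\iota_j\le C(1+\mu_j)^2\varsigma_j\|y\|$. Also,
$$\mathbb EK((t_1,t_2])\le\mathbb E|S(t_2)|-\mathbb E|S(t_1)|+\sum_j\mathbb E\Big[(1+2\mu_j)\int_{t_1}^{t_2}\|e_j'\|\sum_\pm\phi(u_{j,\pm})\,dt\Big].\tag{B.6}$$

*Proof.* Drop the index $j$. By (B.3), $-A/t\le A'\le0$ and $\|e'\|\le1/t$. Also $|M|\le\mu$ and $|M'|\le\mu\|e'\|$. Hence
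$$\iota\le t^{-1}\sum_\pm\phi(u_\pm)(A+1+\mu).$$
Since $A\le|u_\pm|+\mu$, this is at most $C(1+\mu)^2/(tA)$. The first claim follows from $\|\theta\|\le t\|y\|$.

Next, $A'\le0$ implies $|u_\pm'|\le-u_\pm'+2|M'|$. Therefore
$$\iota\le\Big(\sum_\pm\Phi(-u_\pm)\Big)'+(1+2\mu)\|e'\|\sum_\pm\phi(u_\pm).$$
By Lemma B.1, $\sum_\pm\Phi(-u_\pm)=\mathbb P(j\in S(t)\mid\mathcal F_j)$. Integrating and summing over $j$ gives (B.6). ∎

### B.4 The far end of the path

**Lemma B.3.** Let $X=\bar X+\varsigma G$. Given $X$, let $y=\bar y+\epsilon g$, where $\bar y$ may depend on $X$. Then
$$\mathbb E\sqrt{\rho(1-\rho)}\le Cnp\,(t\epsilon\varsigma)^{-1/2}.$$

*Proof.* Condition on $X$ and put $s=s(X)$.

If $p\ge n$, every point of $\mathcal P$ has norm at most $\sqrt p/s$. By (B.1), $\mathbb P(|S|<n)\le\sqrt{np}/(t\epsilon s)$. When $|S|=n$ we have $\rho=0$.

If $p<n$, let $P^\perp$ project onto the orthogonal complement of the columns of $X$. By (B.2),
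$$\|\theta\|\ge t\|P^\perp y\|,\qquad\sqrt{1-\rho}\le\frac{\sqrt p}{s\,t\,\|P^\perp y\|}.\tag{B.7}$$
Moreover $\mathbb P(\|P^\perp y\|\le x)\le x/\epsilon$.

Using $\min(1,x)\le\sqrt x$, in both cases the conditional expectation is at most $C(\sqrt{np}/(t\epsilon s))^{1/2}$.

Finally, consider the $r=\min(n,p)$ rows or columns along the shorter side of $X$. The value $s$ is at least $r^{-1/2}$ times the smallest distance from one of them to the span of the others. Each distance is below $x$ with probability at most $x/\varsigma$. Hence $\mathbb P(s\le x)\le r^{3/2}x/\varsigma$, which gives $\mathbb Es^{-1/2}\le2(np/\varsigma)^{1/2}$. ∎

## C. Proof of Theorem 3.3

Rescaling $X$ or $y$ does not change $K$, so take $\varsigma=\|y\|=1$. Then $\mu_j\le a$. By (B.6),
$$\mathbb EK\le r+(1+2a)\int_0^\infty\sum_j\mathbb E\Big[\|e_j'\|\sum_\pm\phi(u_{j,\pm})\Big]dt .$$
We split the integral at $t_1=1/(p^2(1+a))$ and $t_2=(np^2(1+a))^3$.

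*Small $t$.* We have $e_j'=0$ unless $t\|X^Ty\|_\infty\ge1$. By Markov's inequality, this event has probability at most $tp(1+a)$. Since $\|e_j'\|\le1/t$, the interval $(0,t_1)$ contributes at most $1$.

*Intermediate $t$.* The function $J=\phi\circ\Phi^{-1}$ is concave, increases on $[0,1/2]$, and satisfies $J(x)\le Cx\sqrt{\log(e/x)}$. Also $\sum_{j,\pm}\mathbb E\Phi(-u_{j,\pm})=\mathbb E|S|\le r$. By Jensen's inequality,
$$\sum_{j,\pm}\mathbb E\phi(u_{j,\pm})\le2p\,J\Big(\frac r{2p}\Big)\le Cr\sqrt{\log(ep/r)}.$$
So $[t_1,t_2]$ contributes at most $Cr\sqrt{\log(ep/r)}\,\log(t_2/t_1)$.

*Large $t$.* To use Lemma B.3, we transfer some randomness from $X$ to $y$. Write $L_{X,y}$ for the angular length with data $(X,y)$, and note that $L_{X,y}([t,2t])\le1$.

Let $\tilde y=y+\epsilon g$. On the event $\epsilon\|g\|\le1/2$, let $R$ be the planar rotation taking $y$ to $\tilde y/\|\tilde y\|$. Then $\|R-I\|\le2\epsilon\|g\|$. Given $g$, the laws of $X$ and $R^TX$ therefore differ in total variation by at most $\epsilon\|g\|a\sqrt p$. Furthermore,
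$$L_{R^TX,y}([t,2t])=L_{X,Ry}([t,2t])\le L_{X,\tilde y}([t/2,4t]).$$
Taking $\epsilon=t^{-1/3}$ and applying Lemma B.3,
$$\mathbb EL_{X,y}([t,2t])\le Cnp(t\epsilon)^{-1/2}+2\epsilon\sqrt n+\epsilon a\sqrt{np}\le Cnp(1+a)\,t^{-1/3}.$$
Apply this to each reduced design and sum over dyadic blocks. The interval $(t_2,\infty)$ contributes at most $C$. ∎

## D. Proof of Theorem 3.1

### D.1 Roadmap of the proof

Section D.2 shows that Proposition 2.1 can be differentiated in $t$. Section D.3 deduces the theorem on compact intervals. Section D.4 shows that few breakpoints lie near the two ends of the path.

We use one observation repeatedly. After deleting column $j$, the data satisfy $y=X_{-j}\beta_{-j}+w_j$, where $w_j$ is Gaussian and independent of $X_{-j}$. So the reduced problems form a converging sequence with the same $(\delta,\sigma,B)$, for any choice of $j=j(p)$. The same holds after deleting two columns. Bounds obtained this way hold uniformly in the deleted indices.

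### D.2 Differentiating the state evolution

Fix a compact interval $I\subset(0,\infty)$.

**Lemma D.1.** Along a converging sequence the following hold.

(i) In probability, $\|\theta\|^2/n\to1/\alpha^2$ and $\langle w,\theta\rangle/(n\sigma^2)\to1/(\alpha\tau)$. Both limits are locally Lipschitz in $t$.

(ii) For $t_1,t_2\in I$, $\ \limsup_p n^{-1}\mathbb E\|\theta'(t_1)-\theta'(t_2)\|^2\le C_I|t_1-t_2|^{1/4}$.

(iii) For almost every $t$, the derivatives of the two quantities in (i) converge in probability to the derivatives of their limits. In particular $\rho\to\rho_*$.

*Proof.* (i) The first limit is in Proposition 2.1. The gradient of $\langle w,\theta\rangle$ in $w$ is $\theta+tP_S^\perp w$. By the Gaussian Poincaré inequality, the conditional variance given $X$ has expectation $O(n)$. Now (B.1) and the limit of $|S|/n$ give the second limit. The Lipschitz property follows from $\|\theta'\|\le\|y\|$.

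(ii) Let $S_i=S(t_i)$, and let $b_i$ be the least squares coefficients of $y$ on $X_{S_i}$. Then $\theta_i':=\theta'(t_i)=y-Xb_i$. The normal equations give
$$\|\theta_1'-\theta_2'\|^2=\sum_{j\in S_2\setminus S_1}b_{2j}\langle x_j,\theta_1'\rangle+\sum_{j\in S_1\setminus S_2}b_{1j}\langle x_j,\theta_2'\rangle.\tag{D.1}$$

By (i), $\lambda/(\alpha\tau)$ is bounded below on $I$. So $|S_i|\le(1-c)n$ with probability tending to one, and (F2) gives $\|b_i\|\le C\sqrt n$ with probability tending to one.

For $j\notin S_1$, Lemma B.1 gives $\theta_1'=(\theta^{(j)})'(t_1)$ almost surely. By (B.4) and (B.3), $\mathbb E\langle x_j,(\theta^{(j)})'\rangle^4\le C$. By Lemma B.2, $\mathbb P(j\in S_1\triangle S_2)\le C|t_1-t_2|$. Hence
$$\mathbb E\sum_{j\in S_2\setminus S_1}\langle x_j,\theta_1'\rangle^2\le Cp\,|t_1-t_2|^{1/2},$$
and the same bound holds with the indices exchanged. Apply the Cauchy–Schwarz inequality to (D.1). The event on which $\|b_i\|>C\sqrt n$ contributes $o(n)$, because $\|\theta_i'\|\le\|y\|$.

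(iii) Let $f_p$ be either quantity and $f$ its limit. By (ii) and dominated convergence,
$$\lim_{h\to0}\limsup_p\mathbb E\Big|f_p'(t)-\frac{f_p(t+h)-f_p(t)}h\Big|=0.$$
By (i), the difference quotient converges to that of $f$. So $f_p'(t)\to f'(t)$ wherever $f$ is differentiable. Finally, by (B.3), $\rho$ converges to $d\log(1/\alpha)/d\log t=\rho_*$. ∎

### D.3 Compact intervals

**The mean.** Take $j=j(p)$ with $\beta_j\to b$, and apply Lemma D.1 to the reduced problem. By (B.4), for almost every $t$,
$$u_{j,\pm}\to\alpha\mp b/\tau,\qquad u_{j,\pm}'\to(\alpha\mp b/\tau)',\qquad\|e_j'\|\to\sqrt{\rho_*(1-\rho_*)}/t$$
in probability. Lemma B.2 provides domination. Thus $\int_I\iota_j\,dt$ converges in $L^2$ to a constant $\nu(b)$, obtained by inserting these limits in (B.5).

The function $\nu$ is continuous. After the substitution $t=1/\lambda$, $\mathbb E\nu(B)$ is the integral of (3.1) over $\{\lambda:1/\lambda\in I\}$. Since the coefficients are bounded, a subsequence argument gives $\max_j|\mathbb EN_j(I)-\nu(\beta_j)|\to0$. Therefore
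$$\mathbb EK(I)/p\to\mathbb E\nu(B).\tag{D.2}$$

**Concentration.** Divide $I$ into intervals of length $h$. Let $N_j^h$ count the crossings of $\pm1$ by the linear interpolation of $c_j$ on this grid. Then $N_j^h\le N_j(I)$ and $N_j^h\le2|I|/h$.

Take $j\ne l$ with $\beta_j\to b$ and $\beta_l\to b'$. We first compare $\theta^{(j)}$ and $\theta^{(jl)}$ at a grid point. Let $\hat b$ and $\tilde b$ be the corresponding LASSO solutions, with $\tilde b_l=0$. Then
$$\|\theta^{(j)}-\theta^{(jl)}\|^2=t\sum_{i\neq j}(\tilde b_i-\hat b_i)\langle x_i,\theta^{(j)}-\theta^{(jl)}\rangle\le t\,|\hat b_l|\,|\langle x_l,\theta^{(jl)}\rangle|=O_P(\sqrt n).$$
Here the terms with $i\ne l$ are nonpositive by monotonicity of the subdifferential of $|\cdot|$, and $\|\hat b\|=O_P(\sqrt n)$ by Proposition 2.1. The difference of the two paths is $\mathcal F_j$-measurable, so (B.4) gives
$$c_j=\langle x_j,\theta^{(jl)}\rangle+O_P(n^{-1/4}).$$

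Let $\mathcal F=\sigma(y,X_{-jl})$ and $w_{jl}=w+\beta_jx_j+\beta_lx_l$. Given $\mathcal F$, the pair $(x_j,x_l)$ is Gaussian. Its means are $\beta_iw_{jl}/(n\sigma_p^2+\beta_j^2+\beta_l^2)$ for $i=j,l$, and its covariance is $n^{-1}(I_2+O(1/n))\otimes I_n$. We can therefore couple it with
$$\tilde x_i=\frac{\beta_iw_{jl}}{n\sigma_p^2}+\frac{g_i}{\sqrt n},\qquad i=j,l,$$
where $g_j,g_l$ are independent standard normal vectors, independent of $\mathcal F$, so that $c_i=\langle\tilde x_i,\theta^{(jl)}\rangle+o_P(1)$ at every grid point.

Let $\theta_h$ be the linear interpolation of $\theta^{(jl)}$, and let $\tilde N_i$ count the crossings of $\pm1$ by $\langle\tilde x_i,\theta_h\rangle$. At the grid points this variable is conditionally Gaussian, with variance bounded below with probability tending to one. Hence $\mathbb P(N_i^h=\tilde N_i)\to1$.

Given $\mathcal F$, the counts $\tilde N_j$ and $\tilde N_l$ are independent, with means given by (B.5) for the curve $\theta_h$. Formula (B.5) is a bounded, uniformly continuous function of $(m/\varsigma,\varsigma\theta,\varsigma\theta')$ on bounded sets where $\varsigma\|\theta\|\ge c$, with a modulus independent of the dimension. For small $h$, with probability tending to one, these triples for both $\theta_h$ and $\theta^{(jl)}$ stay in such a set throughout $I$. Also $\|\theta_h-\theta^{(jl)}\|\le h\|y\|$, and Lemma D.1(ii) gives
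$$\limsup_p\frac1n\,\mathbb E\int_I\|\theta_h'-(\theta^{(jl)})'\|^2dt\le Ch^{1/4}.$$
Combining these facts with the computation of the mean, applied to $\theta^{(jl)}$, yields
$$\limsup_p\mathbb E\big(\mathbb E[\tilde N_j\mid\mathcal F]-\nu(b)\big)^2=o_h(1),$$
and likewise for $l$. Here $o_h(1)\to0$ as $h\to0$, uniformly in $b$ and $b'$.

It follows that, in the limit $p\to\infty$, $\mathbb EN_j^h$ is within $o_h(1)$ of $\nu(\beta_j)$, and $\mathbb E[N_j^hN_l^h]$ is within $o_h(1)$ of $\nu(\beta_j)\nu(\beta_l)$, uniformly over $j\ne l$. Hence
$$\limsup_p\mathbb E\Big(\frac1p\sum_jN_j^h-\mathbb E\nu(B)\Big)^2=o_h(1).$$
The difference $p^{-1}(K(I)-\sum_jN_j^h)$ is nonnegative, and by (D.2) its limiting mean is $o_h(1)$. Letting $h\to0$ proves that $K(I)/p\to\mathbb E\nu(B)$ in $L^1$.

### D.4 The two ends of the path

Lemma B.2 gives $\mathbb EK((0,t])\le Cpt$, which handles large $\lambda$. The remaining assertions of Theorem 3.1, including finiteness of the integral, follow once we prove that for $\delta\ne1$,
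$$\lim_{T\to\infty}\limsup_p\ \mathbb EK((T,\infty))/p=0.\tag{D.3}$$
Since $2\phi(0)<1$, (B.6) gives
$$\mathbb EK((T,\infty))\le\min(n,p)-\mathbb E|S(T)|+\sum_j\mathbb E\big[(1+2\mu_j)L_j((T,\infty))\big].\tag{D.4}$$
We also record a consequence of Lemma B.3 and the Cauchy–Schwarz inequality, valid for every $\delta$:
$$\mathbb E\big[(1+2\mu_j)L_j((p^8,\infty))\big]\le C\int_{p^8}^\infty p^{3/2}t^{-5/4}\,dt\le Cp^{-1/2}.\tag{D.5}$$

**Case $\delta>1$.** In the reduced problem, $\|P^\perp y\|^2$ is a multiple of a $\chi^2_{n-p+1}$ variable independent of the design. By (B.7) and (F2), $\mathbb E\|e_j'\|^2\le Ct^{-4}$. Also
$$\mathbb P(j\notin S(T))\le\mathbb E\big[1/(\varsigma_j\|\theta^{(j)}(T)\|)\big]\le C/T.$$
So the right side of (D.4) is at most $Cp/T$.

**Case $\delta<1$.** By (B.1) and (F2), $n-\mathbb E|S(T)|\le Cn/T$. To control the angular length we need a rate for $\gamma(t)=\|\theta(t)\|/\sqrt n$.

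**Lemma D.2.** Let $\delta<1$. There are constants $c,C,T_0>0$ and deterministic numbers $\gamma_*=\gamma_*(p)$ such that, with probability $1-O(1/n)$, for all $t\ge T_0$,
$$\gamma(t)\ge c,\qquad|\gamma(t)-\gamma_*|\le C\big(t^{-1/2}+n^{-1/8}\big).$$

*Proof.* Write $\sigma$ for $\sigma_p$ and put $\epsilon=n^{-1/4}$. Each probabilistic statement below fails with probability $O(1/n)$.

*Step 1: the limiting linear program.* Let
$$V=\max_{\theta\in\mathcal P}\langle y,\theta\rangle=\min\{\|b\|_1:Xb=y\},$$
and let $b^*$ be a minimizer. By (F2), all points of $\mathcal P$ have norm at most $C_0\sqrt n$. Since $\theta(t)$ maximizes $\langle y,\theta\rangle-\|\theta\|^2/(2t)$ over $\mathcal P$,
$$\langle y,\theta(t)\rangle\ge V-Cn/t.\tag{D.6}$$
Let $b^0$ be the minimum Euclidean norm solution of $Xb=y$. Then $\|b^0\|\le C\sqrt n$, so $\|b^*\|_1\le\|b^0\|_1\le Cn$. Applying (F3) to $b^*-b^0$, we find a constant $R$ such that $b^*-\beta$ lies in $U=\{u:\sigma^2+\|u\|^2/n\le R^2\}$.

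Define $\Lambda(\theta,u)=\langle w-Xu,\theta\rangle+\|\beta+u\|_1$. Then
$$\Lambda(\theta,b^*-\beta)=V\ \text{ for all }\theta,\qquad\langle y,\theta\rangle\le\Lambda(\theta,u)\ \text{ for all }u\text{ and all }\theta\in\mathcal P.\tag{D.7}$$

*Step 2: a scalar function.* For $\zeta\sim N(0,I_p)$, put
$$\Psi(\gamma,v)=\frac\gamma2\Big(v+\frac{\sigma^2}v\Big)+\frac1n\sum_j\min_{u_j}\Big\{\frac{\gamma u_j^2}{2v}-\gamma\zeta_ju_j+|\beta_j+u_j|\Big\},\qquad F(\gamma)=\min_{\sigma\le v\le R}\mathbb E\Psi(\gamma,v).$$
By Bernstein's inequality and a net argument, $|\Psi-\mathbb E\Psi|\le\epsilon$ uniformly on any fixed compact subset of $(0,\infty)^2$.

The $j$th minimum equals $H(\beta_j+v\zeta_j)-\gamma v\zeta_j^2/2$, where
$$H(x)=\frac{\gamma}{2v}\big[x^2-(|x|-v/\gamma)_+^2\big].$$
Therefore, for $v\geq\sigma$,
$$\partial_\gamma^2\,\mathbb E\Psi=-\frac{v}{n\gamma^3}\sum_j\mathbb P(|\beta_j+vZ|>v/\gamma)\le-\frac{2p\sigma}{n\gamma^3}\,\Phi(-1/\gamma).$$
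So $F$ is strongly concave on compact subintervals of $(0,\infty)$, uniformly in $p$. Since $H$ is even and convex,
$$\mathbb E\Psi\ge\frac{\gamma v}2\Big[1-\frac pn\,\mathbb E(|Z|-1/\gamma)_+^2\Big].$$
Hence $F(\gamma_1)\ge\gamma_1\sigma/4$ for a small constant $\gamma_1>0$.

*Step 3: a lower bound on $V$.* Conditionally on $w$, (F4) compares $\Lambda$ with
$$\Lambda_G(\theta,u)=\Big\langle w+\frac{\|u\|}{\sqrt n}g,\theta\Big\rangle-\frac{\|\theta\|}{\sqrt n}\langle\zeta,u\rangle+\|\beta+u\|_1 .$$
Uniformly over $\|u\|\le C\sqrt n$,
$$n^{-1/2}\Big\|w+\frac{\|u\|}{\sqrt n}g\Big\|=\sqrt{\sigma^2+\|u\|^2/n}+O(\epsilon).$$
Fix $\gamma>0$. For $u\in U$, choose $v=\sqrt{\sigma^2+\|u\|^2/n}$. This gives $\max_{\|\theta\|=\gamma\sqrt n}\Lambda_G\ge n(\Psi(\gamma,v)-C\epsilon)$. By (F4) and (D.7),
$$V\ge n\,(F(\gamma)-C\epsilon).\tag{D.8}$$
Taking $\gamma=\gamma_1$ shows that $V\ge cn$. By (D.6) and $\|y\|\le C\sqrt n$, there are $T_0$ and $\gamma_0>0$ such that $\gamma(t)\in[\gamma_0,C_0]$ for all $t\ge T_0$.

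*Step 4: an upper bound at each radius.* Let $\|\theta\|=\gamma\sqrt n$ with $\gamma\in[\gamma_0,C_0]$. Choose $v$ attaining $F(\gamma)$, and let $u$ be the minimizer in $\Psi(\gamma,v)$. Then $|u_j|\le v|\zeta_j|+v/\gamma$, so $u$ lies in a fixed ball $U'$ of radius $C\sqrt n$. The inequality $\sqrt x\le v/2+x/(2v)$ gives $\Lambda_G(\theta,u)\le n(F(\gamma)+C\epsilon)$.

Apply (F4) to $\min_\theta\max_{u\in U'}[nF(\|\theta\|/\sqrt n)-\Lambda(\theta,u)]$, with $\theta$ ranging over this shell. By (D.7),
$$\langle y,\theta(t)\rangle\le n\,(F(\gamma(t))+C\epsilon)\qquad\text{for all }t\ge T_0.$$
Let $\gamma_*$ maximize $F$ on $[\gamma_0,C_0]$. The last display, (D.6), and (D.8) at $\gamma_*$ give
$$F(\gamma(t))\ge F(\gamma_*)-C(\epsilon+1/t).$$
Strong concavity completes the proof. ∎

We return to (D.4). On the event of Lemma D.2 for the reduced problem, (B.3) and the Cauchy–Schwarz inequality give, for $t\ge T_0$,
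$$L_j([t,2t])\le\int_t^{2t}\sqrt\rho\,\frac{ds}s\le\Big(\log2\cdot\log\frac{\gamma(2t)}{\gamma(t)}\Big)^{1/2}\le C\big(t^{-1/4}+n^{-1/16}\big).$$
Summing over dyadic blocks,
$$L_j([T,p^8])\le C\big(T^{-1/4}+n^{-1/16}\log p\big).$$
Off that event, $L_j([T,p^8])\le8\log p$, which contributes $o(1)$ to the expectation in (D.4). Together with (D.5), this proves (D.3) and Theorem 3.1. ∎

## E. Proof of Theorem 3.2 and Corollary 3.1

### E.1 Proof of Theorem 3.2

Put $x=1/\tau$. When $\delta=1$, equations (2.1) become
$$1-\mathbb E[\eta(xB+Z;\alpha)-xB]^2=\sigma^2x^2,\qquad\lambda=\frac\alpha x\,\mathbb P(|xB+Z|\le\alpha).$$
Since $B$ is bounded, both expectations extend to smooth functions of $(\alpha,x)$ near the origin. The left side of the first equation vanishes at $\alpha=0$, where its derivative in $\alpha$ is $4\mathbb E\phi(xB)$. It can therefore be written $\alpha f_1(\alpha,x)$, with $f_1$ smooth and $f_1(0,0)=4\phi(0)$. Similarly $\mathbb P(|xB+Z|\le\alpha)=\alpha f_2(\alpha,x)$, with $f_2$ smooth and $f_2(0,0)=2\phi(0)$.

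The implicit function theorem gives solutions
$$\alpha=x^2f_3(x),\qquad\lambda=x^3f_4(x)$$
for small $x>0$, with $f_3,f_4$ smooth and positive at $0$. By uniqueness, these are the solutions of (2.1) for small $\lambda$.

Hence, as $\lambda\to0$, we have $\rho_*\to2/3$, while $\alpha$, $x$, $\lambda\,d\alpha/d\lambda$ and $\lambda\,dx/d\lambda$ all tend to zero. Substituting in (3.1),
$$\lambda k(\lambda)\to2\phi(0)\,\mathbb E|Z|\,\sqrt{2/9}=\frac{2\sqrt2}{3\pi}.$$
So $\int_0^1k\,d\lambda=\infty$. Theorem 3.1 with $\lambda_1\downarrow0$ gives $K/p\to\infty$ in probability.

For the upper bound, Lemma B.2 gives $\mathbb EK((0,1])\le Cp$. Inequality (D.4) holds for every $\delta$. Apply it with $T=1$, using $L_j([1,p^8])\le8\log p$ and (D.5). This gives $\mathbb EK\le Cp\log p$. ∎

### E.2 Proof of Corollary 3.1

Almost surely $|S|=\min(n,p)$ for all small $\lambda$. Indeed, if $p\ge n$, then $y$ lies in the span of no $n-1$ columns. If $p<n$, no least squares coefficient vanishes. Each breakpoint adds or deletes exactly one variable, so the number of deletions is $(K-\min(n,p))/2$. Its limit follows from Theorem 3.1.

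It remains to show that $\kappa>\min(1,\delta)$. Let
$$f(\lambda)=\sum_\pm\mathbb E\,\Phi(-\alpha\mp B/\tau),$$
which is the limit of $|S|/p$. Since $|S|\le K(\lambda,\infty)$ and $\min(n,p)-|S|\le K(0,\lambda)$ almost surely, Theorem 3.1 gives $f(\infty)=0$ and $f(0+)=\min(1,\delta)$.

By Jensen's inequality in (3.1), $k\ge|df/d\lambda|$, with strict inequality wherever $0<\rho_*<1$. From (B.2),
$$1-\rho\ge\frac{|S|}{\|X\|^2\|\theta\|^2},$$
so $\rho_*<1$ almost everywhere. Also $\|\theta\|\le\|y\|/\lambda$ forces $\alpha\to\infty$ as $\lambda\to\infty$. Thus $\alpha$ is not constant, and $\rho_*>0$ on a set of positive measure. Hence
$$\kappa>\int_0^\infty|df/d\lambda|\,d\lambda\ge\min(1,\delta).\qquad∎$$
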